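\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sT}{\mathsf T}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\CT}{CT}

\title{Convergent expansions of Dotsenko-Fateev integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand Dotsenko-Fateev integrals in every limit in which the marked points merge. The number $\ell$ of screening variables, the integration cycle, and the complex exponents are arbitrary. The expansions are convergent series in powers and logarithms of the scale ratios, with explicit coefficients. Their domain of convergence is optimal, and so is the bound $\ell$ that we obtain for their total degree in the logarithms. Two examples illustrate the resonant case.
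\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns integrals of the form
\begin{equation}\label{DF}
I_\cC(z)=\int_\cC\prod_{p<q}(x_q-x_p)^{a_{pq}}\,du_1\cdots du_\ell,
\qquad x=(z_1,\dots,z_N,u_1,\dots,u_\ell).
\end{equation}
Here $z_1,\dots,z_N\in\C$, $N\ge2$, are distinct marked points, $u_1,\dots,u_\ell$ are screening variables, and the $a_{pq}$ are complex exponents. The contour $\cC$ is a twisted cycle: a finite linear combination of simplices in the set where all the $x_p$ are distinct, each carrying a branch of the integrand, with total boundary zero. The simplest example is a Pochhammer contour around two marked points when $\ell=1$.

Dotsenko and Fateev \cite{DF1,DF2} introduced such integrals to represent correlation functions in conformal field theory. They also give partition functions and observables for the Schramm-Loewner evolution (SLE). In both settings one needs to know what happens when marked points merge, possibly in several groups and at different rates. The cycle is then pinched, and a Taylor expansion of the integrand misses part of the answer.

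Lenells and Viklund \cite{LV} gave a method for this problem for Pochhammer integrals with $\ell=1$. The method applies to any $N$, and their main theorems are asymptotic expansions to all orders in four limits with $N=4$. These theorems require the exponents and certain sums of them to be real and not integers. For $\ell=1$, the integral \eqref{DF} solves the Lauricella system $F_D$, for which Bezrodnykh has obtained convergent continuation formulas for any $N$, including crowded variables and logarithmic cases \cite{B1,B2,B3}.

For $\ell\ge2$, Varchenko \cite{V} found integral solutions of the Knizhnik-Zamolodchikov equation with prescribed asymptotics in zones indexed by binary trees, at generic values of the parameter. For the exponents arising in SLE$_\kappa$, leading asymptotics and Frobenius series at generic $\kappa$ are given in \cite{KP,KK}, and two merging points with $\kappa\in(0,8)$ are treated in \cite{FK,FLPW}. Logarithms were obtained as limits of Coulomb gas integrals in \cite{SV}, and the continuation of Selberg-like integrals in their exponents is studied in \cite{Su}. In general, the existence of \emph{some} convergent expansion with logarithms follows from the theory of regular singularities \cite{Ao,De}, and our bound on the logarithms is of the same type as the monodromy theorem \cite{Ka}. These general results do not determine the coefficients belonging to a given contour.

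We solve the problem for all $N$, all $\ell$, all collision patterns, all cycles, and all complex exponents. For nonresonant exponents, the integral over an ordered real domain is a finite sum of monomials times convergent power series, whose coefficients are explicit integrals of lower order. At resonance, the same formula produces logarithms of total degree at most $\ell$. Every cycle can be reduced to such domains. We are not aware of an earlier result that gives the coefficients for several screening variables in a general nested limit without a genericity assumption.

\subsection{Brief description of method}
We integrate one variable at a time. Its interval is divided into \emph{bodies}, where it moves at the scale of a cluster of marked points, and \emph{necks} between consecutive scales. On a neck the integrand is a convergent double series that can be integrated exactly. This splits one series into two, as in \cite{LV}, and creates at most a simple pole in the exponents. After $\ell$ steps the poles have order at most $\ell$, which bounds the logarithms.

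The coefficients are found afterwards. Since every pair of points has its own exponent, any one of the series can be made to dominate the others to high order. It can then be computed by differentiating under the integral sign.

The resulting formula has the shape predicted by the expansion by regions of Beneke and Smirnov \cite{BS}. For integrals of polynomials with positive coefficients and one small parameter, this prescription is partly proved in \cite{SSS} and is derived as an asymptotic series in \cite{Po}. The idea of regulating individual regions by extra exponents comes from that literature, but we use none of its results.

\subsection{Two examples}
The first example is the four-point integral of \cite{LV}, which we expand also at exponents excluded there. The second is a Hankel determinant in which the $\ell$th power of a logarithm occurs.

\subsection{Organization of the paper}
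The theorems are stated in Section \ref{mainsec}. Section \ref{hypersec} explains the basic step for the Gauss hypergeometric function. Section \ref{methodsec} contains the proofs and Section \ref{examplesec} the examples.

\section{Four expansion theorems}\label{mainsec}

\subsection{Notation}
Let $Z=\{1,\dots,N\}$ label the marked points, let $R$ label the screening variables, and put $P=Z\cup R$. The exponents form a vector $\ba\in\C^M$, $M=\binom{N+\ell}2$. For $A\subseteq P$, let
\[
\lambda[A]=|A\cap R|+\sum_{\{p,q\}\subseteq A}a_{pq}.
\]
A \emph{resonance form} is a function $n+\sum_{\{p,q\}\in Q}a_{pq}$, where $n\in\Z$ and $Q$ is a nonempty set of pairs, each of which meets $R$. The zero sets of these forms make up a locally finite union $\cH$ of hyperplanes. We write $\ba+\epsilon$ for the vector obtained by adding $\epsilon$ to the exponent of each pair that meets $R$. For every $\ba$, we have $\ba+\epsilon\notin\cH$ for small $\epsilon\neq0$. The constant term of a Laurent expansion at $\epsilon=0$ is denoted by $\CT$.

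\subsubsection*{Chambers}
A \emph{chamber} is a total order $\prec$ on $P$ that extends the order of $Z$ and whose first and last elements lie in $Z$. For real $z_1<\dots<z_N$, let
\[
I_\prec(z;\ba)=\int\prod_{p\prec q}(x_q-x_p)^{a_{pq}}\,du,
\]
where the integral is over all real $u$ such that $x_p<x_q$ whenever $p\prec q$. By H\"older's inequality, it is holomorphic in $\ba$ where $\re a_{pq}>-1/M$ for all pairs meeting $R$. The same symbol denotes its continuation to complex $z$ and to $\ba\notin\cH$ (Lemma \ref{contlemma}).

\subsubsection*{Trees}
A \emph{tree} $\cT$ is a family of subsets of $Z$, called \emph{clusters}, such that $Z\in\cT$, each cluster has at least two elements, and any two clusters are nested or disjoint. After relabelling the points, we may assume that the clusters are intervals. A \emph{node} is a cluster or a singleton. A node $B\ne Z$ is a \emph{child} of the smallest cluster $B^+$ that strictly contains it. Give each cluster $S\neq Z$ a scale ratio $t_S$ and each node $B\ne Z$ a position $y_B$, and define
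\[
\tau_Z=1,\quad z_Z=0,\qquad \tau_S=\tau_{S^+}t_S,\qquad z_B=z_{B^+}+\tau_{B^+}y_B,\qquad z_j=z_{\{j\}}.
\]
If $S$ is the smallest cluster containing $i$ and $j$, then $z_j-z_i=\tau_SL_{ij}(t,y)$. Here $L_{ij}$ is a polynomial, and $L_{ij}(0,y)$ is the difference of the positions of two children of $S$.

Let $D$ be a polydisc centered at $t=0$ and let $Y$ be a simply connected domain in $y$-space. We call $D\times Y$ \emph{collision-free} if no $L_{ij}$ vanishes on it, and we put $D^*=\{t\in D:t_S\ne0\text{ for all }S\}$. These domains cover all collision limits. Indeed, after translation, scaling, and passage to a subsequence, any sequence of configurations has $t\to0$ for some tree, while the children of each cluster have distinct limiting positions; cf.\ \cite{FM}. We call $y$ \emph{increasing} if it is real and the children of each cluster are placed in the order of $Z$.

\subsubsection*{Regions}
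A \emph{region} is a map $\sigma:R\to\cT$. It assigns a scale to each screening variable through the substitution
\[
u_r=z_{\sigma(r)}+\tau_{\sigma(r)}v_r.
\]
For a node $S$, let $S^\sigma=S\cup\{r\in R:\sigma(r)\subseteq S\}$. We call $\sigma$ \emph{compatible} with $\prec$ if every $S^\sigma$ is an interval of $(P,\prec)$. If $S$ is the smallest cluster with $p,q\in S^\sigma$, then $x_q-x_p=\tau_SL_{pq}(t,y,v)$ for a polynomial $L_{pq}$ that is affine in $v$. Hence
\[
\prod_{p\prec q}(x_q-x_p)^{a_{pq}}du=t^{\lambda(\sigma)}\Psi_\sigma\,dv,
\qquad t^{\lambda(\sigma)}=\prod_{S\ne Z}t_S^{\lambda[S^\sigma]},\qquad
\Psi_\sigma=\prod_{p\prec q}L_{pq}^{a_{pq}}.
\]
Replacing $\ba$ by $\ba+\epsilon$ multiplies $t^{\lambda(\sigma)}$ by $e^{\epsilon\Lambda_\sigma}$, where
\[
\Lambda_\sigma=\sum_{S\neq Z}\bigg(\binom{|S^\sigma|}2-\binom{|S|}2\bigg)\log t_S .
\]
For compatible $\sigma$ and increasing $y$, let
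\[
\Delta_\sigma=\{v\in\R^\ell:L_{pq}(0,y,v)>0\text{ for all }p\prec q\},
\]
and let $[t^k]\Psi_\sigma$ be the Taylor coefficient at $t=0$ with multi-index $k$. The integral of $[t^k]\Psi_\sigma$ over $\Delta_\sigma$ is a finite sum of products over the clusters. The factor at $S$ is an integral of the type \eqref{DF} over an ordered, possibly unbounded, real domain. Its marked points are the children of $S$ and its screening variables are those with $\sigma(r)=S$. The set of $\ba$ for which all these terms converge absolutely is convex by H\"older's inequality, and we shall see that it has nonempty interior. We write f.p.\ for the meromorphic continuation from this set.

\subsection{Expansion theorems}
The following results are proved in Section \ref{methodsec}.

\begin{thm}[Nonresonant exponents]\label{th1}
Let $\prec$ be a chamber, let $D\times Y$ be collision-free, and let $y^0\in Y$ be increasing. For $\ba\notin\cH$,
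\begin{equation}\label{main1}
I_\prec(z;\ba)=\sum_\sigma t^{\lambda(\sigma)}\sum_{k\ge0}C_{\sigma,k}(y;\ba)\,t^k\qquad\text{on }D^*\times Y,
\end{equation}
where $\sigma$ runs over the compatible regions and both sides are continued from small positive $t$ and $y=y^0$. The power series converge locally uniformly on $D\times Y\times(\C^M\setminus\cH)$. Their coefficients are holomorphic and, for real $y$ near $y^0$, are given by
\begin{equation}\label{coeff}
C_{\sigma,k}(y;\ba)=\mathrm{f.p.}\int_{\Delta_\sigma}[t^k]\Psi_\sigma\,dv .
\end{equation}
\end{thm}

\begin{thm}[Arbitrary exponents]\label{th2}
In the setting of Theorem \ref{th1}, let $\ba\in\C^M$ be arbitrary. Then $C_{\sigma,k}(y;\ba+\epsilon)$ has a pole of order at most $\ell$ at $\epsilon=0$. For any function $\chi$ holomorphic near $0$,
\begin{equation}\label{main2}
\CT\big[\chi(\epsilon)I_\prec(z;\ba+\epsilon)\big]
=\sum_\sigma t^{\lambda(\sigma)}\sum_{n=0}^\ell\frac{\Lambda_\sigma^n}{n!}
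\sum_{k\ge0}\CT\big[\epsilon^n\chi(\epsilon)C_{\sigma,k}(y;\ba+\epsilon)\big]t^k ,
\end{equation}
and the power series converge locally uniformly on $D\times Y$.
\end{thm}

If $\chi I_\prec$ is regular at $\epsilon=0$, the left side of \eqref{main2} is its value there. The factor $\chi$ allows for prefactors such as that of a Pochhammer contour. If all coefficients are regular at $\ba$, then \eqref{main2} shows that \eqref{main1} holds even when $\ba\in\cH$.

For a cluster $S\ne Z$ and $\mu_S\in\C$, let $\nu_S(\mu_S)$ be the number of integers $n$ such that $\lambda[S\cup R']-\mu_S\in\Z$ for some $R'\subseteq R$ with $|R'|=n$.

\begin{thm}[Arbitrary cycles]\label{th3}
Let $\ba\in\C^M$, let $\cC$ be a twisted cycle, and let $D\times Y$ be collision-free. Each branch of $I_\cC$ on $D^*\times Y$ is the sum of an absolutely and locally uniformly convergent series
\begin{equation}\label{main3}
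I_\cC(z)=\sum_\mu\ \sum_{|m|\le\ell}E_{\mu,m}(y)\prod_{S\ne Z}t_S^{\mu_S}(\log t_S)^{m_S},
\end{equation}
where $|m|=\sum_Sm_S$ and $\mu$ runs over the vectors $\lambda(\sigma)+k$ with $\sigma$ a region and $k\ge0$. The coefficients are holomorphic on $Y$, and $E_{\mu,m}=0$ unless $m_S<\nu_S(\mu_S)$ for every $S$.
\end{thm}

The proof is constructive: $I_\cC$ is reduced to chamber integrals in Proposition \ref{reduction}, and the $E_{\mu,m}$ are finite sums of Laurent coefficients of integrals \eqref{coeff}.

We say that the screening charges are \emph{equal} if $a_{rs}=2\gamma$ and $a_{rj}=a_j$ for all $r,s\in R$ and $j\in Z$. Define $\cS_{l,m,n}(\alpha,\beta)$ by Selberg's product
\begin{equation}\label{selberg}
\cS_{0,m,0}=\prod_{i=0}^{m-1}\frac{\Gamma(\alpha+1+i\gamma)\Gamma(\beta+1+i\gamma)\Gamma((i+1)\gamma)}{\Gamma(\alpha+\beta+2+(m+i-1)\gamma)\Gamma(\gamma)}
\end{equation}
and by the Dotsenko-Fateev relations
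\begin{equation}\label{DFrel}
\frac{\sin\pi(n+1)\gamma}{\sin\pi\theta}\,\cS_{l,m,n+1}
=-\frac{\sin\pi(m+1)\gamma}{\sin\pi(\theta+\theta')}\,\cS_{l,m+1,n}
=\frac{\sin\pi(l+1)\gamma}{\sin\pi\theta'}\,\cS_{l+1,m,n},
\end{equation}
where $\theta=\alpha+(l+m)\gamma$ and $\theta'=\beta+(m+n)\gamma$.

\begin{thm}[Closed form]\label{th4}
Suppose that the screening charges are equal and that every cluster has two children, placed at $0$ and $1$. Then
\[
C_{\sigma,k}=\rho_{\sigma,k}\prod_{S\in\cT}\cS_{l_S,m_S,n_S}(\alpha_S,\beta_S),
\]
where $\rho_{\sigma,k}$ is a rational function of the exponents and $\rho_{\sigma,0}=1$. Here $l_S,m_S,n_S$ count the variables with $\sigma(r)=S$ that lie before, between, and after the two children of $S$. The number $\alpha_S$ equals $\sum_{j\in B}a_j+2\gamma|B^\sigma\cap R|$ for the first child $B$, and $\beta_S$ is the same quantity for the second child.
\end{thm}

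\begin{remark}
The domain of convergence is optimal for every tree. Take $\ell=1$, exponents $-3/4$ between the screening variable and $z_i,z_j$, and all other exponents zero. The Pochhammer integral around $z_i$ and $z_j$ is then a nonzero constant times $(\tau_SL_{ij})^{-1/2}$, so its series cannot converge on a domain where $L_{ij}$ has a zero. The bound $|m|\le\ell$ is also optimal, by Proposition \ref{hankelprop}. For an individual cycle, we have no criterion for the presence of a given logarithm other than evaluating its coefficient.
\end{remark}

\begin{remark}
For equal charges and $|R'|=n$,
\[
\lambda[S\cup R']=\lambda[S]+n+n\sum_{j\in S}a_j+n(n-1)\gamma .
\]
If these $\ell+1$ numbers are distinct modulo $\Z$, then $\log t_S$ is absent. For $\ell=1$ this is the condition $\sum_{j\in S}a_j\notin\Z$ of \cite{LV}. If three of the numbers are congruent, then $\gamma$ is rational. So for irrational $\gamma$, each $\log t_S$ occurs at most to the first power, however large $\ell$ is.
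\end{remark}

\section{The hypergeometric case}\label{hypersec}
The basic step is already visible for $\ell=1$ and $N=3$. Let $\re a,\re d>-1$, put $\omega=a+b+1$, and consider
\[
G(s)=\int_0^1v^a(v+s)^b(1-v)^d\,dv
\]
for small $s>0$. Fix $0<\delta<1$. The part of the integral with $v>\delta$ is analytic at $s=0$. By rescaling, the part with $v<s/\delta$ is $s^\omega$ times an analytic function. In the neck between them, the integrand is $v^{\omega-1}\sum h_{mn}v^m(s/v)^n$ with $h_{mn}=(-1)^m\binom dm\binom bn$, and its integral is
\[
\sum_{m,n\ge0}\frac{h_{mn}}{\omega+m-n}\big(\delta^{\omega+m-n}s^n-\delta^{-\omega-m+n}s^{\omega+m}\big).
\]
For $\omega\notin\Z$, this gives $G=h_1(s)+s^\omega h_2(s)$ with $h_1,h_2$ analytic. For $\omega\in\Z$, the terms with $n-m=\omega$ are replaced by $h_{mn}s^n\log(\delta^2/s)$. The coefficient of $-\log s$ in $G$ is then the coefficient of $v^{-1}$ in the Laurent expansion of the integrand in $s<|v|<1$.

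Theorem \ref{th1} identifies $h_1$ and $h_2$ without reference to $\delta$. Writing $\B$ for the beta function, it gives Gauss's connection formula
\[
G(s)=\sum_{k\ge0}\binom bk\B(\omega-k,d+1)s^k+s^\omega\sum_{k\ge0}\binom dk\B(a+k+1,-\omega-k)(-s)^k .
\]

\section{Description of method}\label{methodsec}

\subsection{Integration through the necks}
Let $\Omega$ be an open set in $(t,y)$-space. We say that $h(t,y;\ba)$ has \emph{order at most $n$} on $\Omega$ if every point of $\C^M$ has a neighborhood $U$ with the following property: on $\Omega\times U$, $h$ is a finite sum of holomorphic functions, each divided by a product of at most $n$ resonance forms.

\begin{prop}\label{localprop}
Let a chamber, a tree, and an increasing point $y^0$ be given. There are a polydisc $\Omega$ centered at $(0,y^0)$, independent of $\ba$, and functions $h_\sigma$ of order at most $\ell$ on $\Omega$ such that
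\begin{equation}\label{local}
I_\prec(z;\ba)=\sum_{\sigma\text{ compatible}}t^{\lambda(\sigma)}h_\sigma(t,y;\ba)
\end{equation}
whenever $(t,y)\in\Omega$ is real, all $t_S>0$, all $\re a_{pq}>0$, and $\ba\notin\cH$.
\end{prop}

\begin{proof}
We use induction on $\ell$, for all $N$ at once. For $\ell=0$, take $h=\prod L_{ij}^{a_{ij}}$. For $\ell\ge1$, choose one screening variable, and let $u$ denote both this variable and its label. Suppose that it lies between the marked points $j$ and $j+1$. Then
\begin{equation}\label{fubini}
I_\prec=\int_{z_j}^{z_{j+1}}f(z,u)\,du,
\end{equation}
where $f$ is the chamber integral in which $u$ is regarded as a marked point.

Let $S_*$ be the smallest cluster containing $j$ and $j+1$. Let $\mathcal B$ be the set of nodes $B\subsetneq S_*$ that contain $j$ or $j+1$, and use the upper sign below when $j\in B$. For small $\delta>0$, the \emph{neck} of $B\in\mathcal B$ is
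\[
u=z_B\pm\tau_{B^+}w,\qquad t_B/\delta<w<\delta,
\]
where we set $t_B=0$ if $B$ is a singleton. When all $t_B<\delta^2$, the rest of $(z_j,z_{j+1})$ consists of one \emph{body} for each cluster $S\in\mathcal B\cup\{S_*\}$. There $u=z_S+\tau_Sv$, and $v$ runs over a compact interval with endpoints of the form $y_B\pm\delta$ or $\pm1/\delta$. This interval avoids the positions of the children of $S$.

\emph{Necks.} The configuration $(z,u)$ is described by the tree in which $u$ is added to the clusters containing $B^+$ and a new cluster $B\cup\{u\}$ is inserted. The new cluster has position $y_B$ and scale ratio $w$. Its children are $B$ at position $0$ and $u$ at position $\pm1$. If $B$ is a cluster, its scale ratio becomes $t_B/w$. Apply the induction hypothesis to these finitely many trees. Fix $\delta$ so small that all the resulting polydiscs have radii greater than $2\delta$.

Let $\sigma'$ be a compatible region for $f$, and put
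\[
A=B^{\sigma'},\qquad A'=(B\cup\{u\})^{\sigma'},\qquad\omega=\lambda[A']-\lambda[A],
\]
where $\lambda[\,\cdot\,]$ counts $u$ as a screening variable. Apart from a monomial in the other $t_S$, which includes the Jacobian $\tau_{B^+}$, the term of $f\,du$ belonging to $\sigma'$ is
\[
t_B^{\lambda[A]}\,w^{\omega-1}\sum_{m,n\ge0}h_{mn}\,w^m(t_B/w)^n\,dw .
\]
Its integral over the neck is
\begin{equation}\label{neck}
t_B^{\lambda[A]}\,\delta^{\omega}\sum_{m,n}\frac{h_{mn}\,\delta^m(t_B/\delta)^n}{\omega+m-n}
-t_B^{\lambda[A']}\,\delta^{-\omega}\sum_{m,n}\frac{h_{mn}\,(t_B/\delta)^m\delta^n}{\omega+m-n}.
\end{equation}
If $B$ is a singleton, the factor $t_B^{\lambda[A]}$ is absent and only $n=0$ occurs. The second sum is then absent too, because $\re\omega>0$.

Both series converge for complex $|t_B|<\delta^2$. Since $u\in A'\setminus A\subseteq R$, each $\omega+m-n$ is a resonance form. Near a given $\ba$, these forms are bounded away from zero except for at most one value of $m-n$. Hence \eqref{neck} raises the order by at most one.

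The first term in \eqref{neck} carries the monomial $t^{\lambda(\sigma)}$ of the region that sends the variables of $A'\setminus A$ to $B^+$ and otherwise agrees with $\sigma'$. The second term belongs to the region that sends them to $B$. In both cases the sets $S^\sigma$ are among the corresponding sets for $\sigma'$, so $\sigma$ is compatible.

\emph{Bodies.} Here $(z,u)$ is described by the tree in which $u$ is a new child of $S$, at position $v$. The positions are increasing throughout the $v$-interval. By compactness, we can divide this interval into finitely many pieces, each inside a polydisc supplied by the induction hypothesis. Together with the Jacobian $\tau_S$, the monomial of a region $\sigma'$ becomes $t^{\lambda(\sigma)}$, where $\sigma$ is the compatible region that extends $\sigma'$ by $\sigma(u)=S$. Taking a primitive in $v$, and evaluating it at endpoints that are holomorphic in $y$, does not raise the order.

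Adding the finitely many contributions and shrinking $\Omega$ gives \eqref{local}.
\end{proof}

The next lemma is an iterated form of the usual regularization of twisted cycles \cite{AK}.

\begin{lemma}\label{contlemma}
$I_\prec$ extends to a holomorphic function of $\ba\in\C^M\setminus\cH$ and of $z$ in the universal cover of the space of $N$ distinct points.
\end{lemma}

\begin{proof}
By induction, the function $f$ in \eqref{fubini} has this property. Let all $\re a_{pq}>0$ and $\ba\notin\cH$. By Proposition \ref{localprop}, near $u=z_j$ the function $f$ is a finite sum of terms $(u-z_j)^{\omega-1}h(u)$, with $h$ holomorphic and $\omega$ a resonance form. Let $\sT$ denote continuation in $u$ once around $z_j$, and define a polynomial $Q$ by
\[
(X-1)Q(X)=1-\prod_\omega\frac{X-e^{2\pi i\omega}}{1-e^{2\pi i\omega}}.
\]
Its coefficients are holomorphic off $\cH$. The function $g=Q(\sT)f$ satisfies $(\sT-1)g=f$ and is integrable at $z_j$. So for $\xi\in(z_j,z_{j+1})$, the integral $\int_{z_j}^\xi f\,du$ equals the integral of $g$ along a loop from $\xi$ around $z_j$. The endpoint $z_{j+1}$ is treated in the same way. The two loop integrals are defined for all $\ba\notin\cH$. They can be continued along any path of configurations by dragging $\xi$ and the loops.
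\end{proof}

By the identity theorem, \eqref{local} now holds for all $\ba\notin\cH$ and all $(t,y)\in\Omega$ with $t_S\ne0$ for all $S$.

\subsection{The coefficients}
Write $|\lambda(\sigma)|=\sum_{S\ne Z}\lambda[S^\sigma]$.

\begin{lemma}\label{seplemma}
If $\sigma\ne\sigma'$, then $|\lambda(\sigma)|-|\lambda(\sigma')|$ is a nonconstant affine function of $\ba$.
\end{lemma}

\begin{proof}
The coefficient of $a_{rj}$ in $|\lambda(\sigma)|$ is the number of clusters $S\ne Z$ containing $\sigma(r)\cup\{j\}$. Choose $r$ with $\sigma(r)\ne\sigma'(r)$. We may assume that $\sigma(r)$ is contained in at least as many clusters as $\sigma'(r)$. Take $j\in\sigma(r)$. The two coefficients of $a_{rj}$ can agree only if $j\in\sigma'(r)$ and the two clusters have the same depth. This would force $\sigma(r)=\sigma'(r)$.
\end{proof}

Let $\cH'$ be the union of $\cH$ and the hyperplanes on which one of these differences is an integer. It is locally finite.

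\begin{prop}\label{coeffprop}
For real $y$ near $y^0$, the Taylor coefficient $[t^k]h_\sigma$ is given by \eqref{coeff}.
\end{prop}

\begin{proof}
Fix a compatible $\sigma$ and an integer $K>|k|$. Call $r\in R$ \emph{outer} if, in the order $\prec$, it follows all points of the cluster $\sigma(r)$ or precedes all of them. Its \emph{anchor} $j(r)$ is the first point of $\sigma(r)$ in the former case and the last point in the latter. Let $U_K$ be the open set of $\ba$ on which
\[
\re a_{r\,j(r)}<-M(K+1)-2\quad\text{for all outer }r,
\]
and $K<\re a_{pq}<K+1$ for all other pairs. An outer variable is separated from its anchor by another marked point. So the integral $I_\prec$ converges for arbitrary anchor exponents as long as the other exponents have positive real parts, and there it agrees with its continuation. For $\ba\in U_K$ and small positive $t$, we therefore have
\begin{equation}\label{rescaled}
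t^{-\lambda(\sigma)}I_\prec=\int_{\R^\ell}\prod_{p\prec q}(L_{pq})_+^{a_{pq}}\,dv,
\end{equation}
where $(L)_+^a$ is $L^a$ for $L>0$ and $0$ otherwise.

Let $t$ range over a small neighborhood of $0$ in the closed orthant. Consider the set where $L_{pq}\ge0$ for all pairs $p\prec q$ that are not anchor pairs. If $r$ is not outer, then $v_r$ lies between two marked points of $\sigma(r)$ and is bounded on this set. Suppose that $r$ follows all points of $\sigma(r)$, and let $j'$ be the last of them. Then $L_{j(r)r}\ge L_{j(r)j'}\ge c>0$, and $L_{j(r)r}-v_r$ is a polynomial in $t$ and $y$. Hence
\[
L_{j(r)r}\ge c'(1+|v_r|)
\]
for some $c'>0$. The other type of outer variable is symmetric.

It follows that the integrand in \eqref{rescaled} is of class $C^K$ in $t$. Each non-anchor factor and its $t$-derivatives up to order $K$ are $O((1+|v|)^{K+1})$. So the integrand and its derivatives up to order $K$ are bounded by a constant times $\prod_{r\text{ outer}}(1+|v_r|)^{-2}$, and they vanish unless the remaining variables lie in a fixed bounded set. By dominated convergence, \eqref{rescaled} extends to a $C^K$ function on a neighborhood of $0$ in the closed orthant. Its Taylor coefficient of index $k$ is $\int_{\Delta_\sigma}[t^k]\Psi_\sigma\,dv$. The same bound shows that each term of this integral converges absolutely.

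On the other hand, by \eqref{local},
\[
t^{-\lambda(\sigma)}I_\prec=h_\sigma+\sum_{\sigma'\ne\sigma}t^{\lambda(\sigma')-\lambda(\sigma)}h_{\sigma'}.
\]
Take $\ba\in U_K\setminus\cH'$, put $t=s\theta$ with a fixed positive vector $\theta$, and let $s\downarrow0$. The terms with $\sigma'\ne\sigma$ contain no integer powers of $s$. By uniqueness of asymptotic expansions in complex powers of $s$, the Taylor polynomials of degree $K-1$ of \eqref{rescaled} and of $h_\sigma$ agree. Thus $[t^k]h_\sigma$, which is meromorphic in $\ba$, equals the convergent integral on a nonempty open set.
\end{proof}

\subsection{The domain of convergence}
Let $\sT_S$ denote continuation along $t_S\mapsto e^{2\pi i}t_S$.

\begin{proof}[Proof of Theorem \ref{th1}]
It remains to extend $h_\sigma$ to $D\times Y$. By Lemma \ref{contlemma}, $I_\prec$ is holomorphic on the universal cover of $D^*\times Y$. Let $\ba\notin\cH'$. The operator $\prod_S\sT_S$ multiplies the terms of \eqref{local} by the distinct numbers $e^{2\pi i|\lambda(\sigma)|}$. Each term is therefore obtained from $I_\prec$ by applying a polynomial in this operator, so $h_\sigma$ extends to the universal cover. Near $(0,y^0)$ it is single-valued and its Laurent series in $t$ has no negative powers. Both properties persist by the identity theorem.

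Hence $h_\sigma$ is holomorphic on $D\times Y\times(\C^M\setminus\cH')$. For $(t,y)\in\Omega$ it is also holomorphic across $\cH'\setminus\cH$. By Hartogs' extension theorem, the same is true for all $(t,y)\in D\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The function $h_\sigma(t,y;\ba+\epsilon)$ is holomorphic for $(t,y)\in D\times Y$ and small $\epsilon\ne0$. Its Laurent coefficients in $\epsilon$ are holomorphic on $D\times Y$. Those of index less than $-\ell$ vanish near $(0,y^0)$ by Proposition \ref{localprop}, and hence everywhere. Multiplying by $\chi(\epsilon)t^{\lambda(\sigma)}e^{\epsilon\Lambda_\sigma}$ and taking the constant term gives \eqref{main2}.
\end{proof}

\subsection{Arbitrary cycles}
A cycle at resonant exponents need not deform to a cycle at nearby exponents. We avoid this difficulty by using loops with fixed base points.

\begin{prop}\label{reduction}
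Let $\cC$ be a twisted cycle for the exponents $\ba$ at real points $z_1<\dots<z_N$. Add marked points $\xi_1<\dots<\xi_\ell$ to the right of $z_N$, and set all exponents involving them equal to zero. There is a finite sum
\begin{equation}\label{calI}
\mathcal I(\epsilon)=\sum_\prec\chi_\prec(\epsilon)\,I_\prec(z,\xi;\ba+\epsilon),
\end{equation}
with entire functions $\chi_\prec$ independent of $(z,\xi)$, which continues from large $\re\epsilon$ to an entire function with $\mathcal I(0)=I_\cC(z)$. In \eqref{calI}, only the original exponents are shifted.
\end{prop}

\begin{proof}
Let $\cV_\ell$ be the span of the germs of the branches of the integrand with exponents $\ba+\epsilon$. For $r=\ell,\dots,1$, let $\cV_{r-1}$ be the span of the germs $\int_{\mathcal L}f\,du_r$, where $f\in\cV_r$ and $\mathcal L$ is a loop based at $\xi_r$ that avoids $z,u_1,\dots,u_{r-1},\xi_{r+1},\dots,\xi_\ell$. An element of $\cV_r$ is thus a germ in the distinct points
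\[
z,\ u_1,\dots,u_r,\ \xi_{r+1},\dots,\xi_\ell,
\]
and it is entire in $\epsilon$. By dragging the loops, it can be continued along any path on which these points stay distinct, and the result is again in $\cV_r$.

\emph{Step 1: $I_\cC$ is the value at $\epsilon=0$ of an element of $\cV_0$.} The map $u\mapsto u_1$ is a fibration of the space of screening variables over $\C\setminus\{z_1,\dots,z_N\}$ \cite{FN}. The base is homotopy equivalent to a wedge of loops $\mathcal L_i$ based at $\xi_1$, which we choose to avoid the other $\xi_r$. The fiber is a smooth affine variety of dimension $\ell-1$, so its homology vanishes above degree $\ell-1$. By the Wang exact sequence, $\cC$ is homologous to a sum of chains swept out by $(\ell-1)$-cycles $\cC_i$ of the fiber along the $\mathcal L_i$, plus a chain in the fiber. The last chain contributes nothing, since $du_1$ vanishes on it. Thus
\[
I_\cC(z)=\sum_i\int_{\mathcal L_i}I_{\cC_i}(z,u_1)\,du_1 ,
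\]
and the claim follows by induction on $\ell$.

\emph{Step 2: at a real configuration and for large $\re\epsilon$, each element of $\cV_r$ is a combination of chamber integrals in $u_{r+1},\dots,u_\ell$, with coefficients that are entire in $\epsilon$.} For $r=\ell$, a branch of the integrand is the branch that defines the chamber integrals times an exponential function of $\epsilon$.

Suppose the claim holds for $\cV_r$, and consider $\int_{\mathcal L}f\,du_r$. Deform $\mathcal L$ into real segments and small semicircles around the points that it must avoid. On each segment, $f$ is a combination of chamber integrals. By real analyticity, the coefficients do not change while the order of the points stays the same. Near an avoided point $x$, apply Theorem \ref{th2} to the tree whose only proper cluster is $\{u_r,x\}$. All the $\lambda(\sigma)$ have nonnegative real part, so
\[
f=O\big(\big|\log|u_r-x|\big|^\ell\big)
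\]
on the semicircles. Their contributions therefore vanish as the radii tend to zero. What remains is a sum of integrals of chamber integrals over bounded real intervals. Subdividing according to the position of each variable relative to $\xi_r$ gives the claim for $\cV_{r-1}$.

The case $r=0$, together with Step 1, proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We first work near $(0,y^0)$ with $y^0$ increasing. Choose the $\xi_r$ to the right of all children of $Z$, and make them further children of $Z$. Temporarily give every pair $\{u_s,\xi_r\}$ the exponent $\eta$. Proposition \ref{localprop} expands each chamber integral in \eqref{calI}. The monomials are $t^{\lambda(\sigma)}e^{\epsilon\Lambda_\sigma}$ and do not depend on $\eta$.

Near any point $(\epsilon_0,0)$, each $h_\sigma$ is a sum of terms
\[
\frac{h}{\eta^n\omega_1\cdots\omega_{n'}},\qquad n+n'\le\ell,
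\]
where $h$ is holomorphic and the $\omega_i$ are affine functions of $(\epsilon,\eta)$ that do not vanish identically on $\eta=0$. The coefficient of $\eta^0$ in such a term is $\frac1{n!}\partial_\eta^n(h/\omega_1\cdots\omega_{n'})$ at $\eta=0$. It has a pole in $\epsilon$ of order at most $n+n'$.

For large $\re\epsilon$, the chamber integrals are regular at $\eta=0$. Taking the coefficient of $\eta^0$ and continuing in $\epsilon$, we obtain
\begin{equation}\label{Hexp}
\mathcal I(\epsilon)=\sum_\sigma t^{\lambda(\sigma)}e^{\epsilon\Lambda_\sigma}H_\sigma(t,y;\epsilon).
\end{equation}
Here $H_\sigma$ is holomorphic in $(t,y)$ near $(0,y^0)$ and meromorphic in $\epsilon\in\C$, with poles of order at most $\ell$. The constant term at $\epsilon=0$ gives \eqref{main3} near $(0,y^0)$.

Fix $S\ne Z$, and consider the distinct pairs $(\zeta,n)=(e^{2\pi i\lambda[S\cup R']},|R'|)$ with $R'\subseteq R$. By \eqref{Hexp}, $\mathcal I(\epsilon)$ is annihilated by
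\[
\prod_{(\zeta,n)}\Big(\sT_S-\zeta\, e^{2\pi i\epsilon\left(\binom{|S|+n}2-\binom{|S|}2\right)}\Big).
\]
At $\epsilon=0$, the root $e^{2\pi i\mu_S}$ of this polynomial in $\sT_S$ has multiplicity $\nu_S(\mu_S)$. Hence only the powers $m_S<\nu_S(\mu_S)$ can occur.

Next suppose that \eqref{main3} holds on a collision-free domain $D_0\times Y_0\subseteq D\times Y$. Grouping exponents that are congruent modulo integer vectors, write it as a finite sum $\sum t^\mu(\log t)^mg_{\mu,m}$, where the $g_{\mu,m}$ are Laurent series in $t$. A polynomial in the commuting operators $\sT_S$ isolates the terms with a given $\mu$. If $m$ is maximal among these terms, then $\prod_S(e^{-2\pi i\mu_S}\sT_S-1)^{m_S}$ isolates a nonzero multiple of $t^\mu g_{\mu,m}$. By descending induction on $|m|$, every $g_{\mu,m}$ extends to the universal cover of $D^*\times Y$. By the identity theorem it is single-valued, and those of its Laurent coefficients that vanish on $Y_0$ vanish on $Y$. So the theorem holds on $D\times Y$.

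Finally, the set of $y$ for which the children of each cluster have distinct positions is connected. Join a point of $Y$ to an increasing point by a path in this set. Cover the path by finitely many balls, each of which is collision-free for small $t$. Continuing the given branch along the path yields the integral over another twisted cycle, to which the first part of the proof applies. The preceding paragraph carries its expansion back along the chain of balls to $D\times Y$.
\end{proof}

\subsection{Equal screening charges}
The evaluations used here are classical \cite{DF2,FW}. We check that they apply to the regularized integrals \eqref{coeff}.

\begin{proof}[Proof of Theorem \ref{th4}]
At $t=0$, the function $\Psi_\sigma$ is the product over the clusters of the weights
\[
W=\prod_{r=1}^J|v_r|^\alpha|1-v_r|^\beta\prod_{r<s}|v_r-v_s|^{2\gamma},
\]
with $\alpha=\alpha_S$, $\beta=\beta_S$, and $J=l_S+m_S+n_S$. Consider the integral of $W$ over ordered variables, of which $l$, $m$, and $n$ lie in $(-\infty,0)$, $(0,1)$, and $(1,\infty)$. It converges if $\alpha,\beta>-1$, $\gamma>0$, and $\alpha+\beta+2(J-1)\gamma<-1$. For $l=n=0$ it equals \eqref{selberg}, by Selberg's formula.

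Fix all variables but one, and integrate that one along $\R\pm i0$. The result is zero. Summing the phases over its possible positions and integrating over the others, we find that these integrals satisfy
\begin{multline*}
\sin(\pi(n+1)\gamma)\,\cS_{l,m,n+1}+e^{\pm\pi i\theta'}\sin(\pi(m+1)\gamma)\,\cS_{l,m+1,n}\\
+e^{\pm\pi i(\theta+\theta')}\sin(\pi(l+1)\gamma)\,\cS_{l+1,m,n}=0 .
\end{multline*}
This is \eqref{DFrel}, so the case $k=0$ follows.

If $\sigma(r)=\sigma(s)$, then $L_{rs}=v_s-v_r$ does not depend on $t$. The quotient of $[t^k]\Psi_\sigma$ by $\Psi_\sigma|_{t=0}$ is therefore a polynomial in the exponents and in $v_r$, $v_r^{-1}$, $(1-v_r)^{-1}$. It is symmetric in the variables of each cluster. Lowering $\alpha$ and $\beta$ by an even integer removes the denominators and changes $\cS_{l,m,n}$ by a rational factor. It thus suffices to show that inserting a symmetric polynomial multiplies $\cS_{l,m,n}$ by a rational function.

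The Jacobi operator
\[
\mathcal DQ=W^{-1}\sum_r\partial_r\big(v_r(1-v_r)W\partial_rQ\big)
\]
preserves symmetric polynomials. It is triangular on the monomial symmetric polynomials, ordered by degree and then by dominance. Its diagonal entry at the partition $\mu$ is
\[
-\sum_i\mu_i\big(\mu_i+\alpha+\beta+1+2\gamma(J-i)\big),
\]
see \cite{La}. For $\mu\ne0$, this is not identically zero. So every symmetric polynomial has the form $\mathcal DQ+\rho$, where $\rho$ and the coefficients of $Q$ are rational in $\alpha,\beta,\gamma$.

It remains to see that the regularized integral of $W\mathcal DQ$ vanishes. With independent exponents, the integral of $\partial_r(v_r(1-v_r)W\partial_rQ)$ vanishes on the set $U_K$ of Proposition \ref{coeffprop} for large $K$, and hence identically. Its terms are, up to elementary factors, coefficients $C_{\sigma,0}$ with shifted exponents for $N=4$ and the cluster $\{2,3\}$. Their poles lie in $\cH$, which does not contain the subspace of equal charges. The identity can therefore be restricted to that subspace.
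\end{proof}

\section{Two examples}\label{examplesec}

\subsection{Example 1: the four-point Pochhammer integral}
The function studied in \cite{LV} is
\[
F(w_1,w_2)=\int^{(0+,1+,0-,1-)}v^a(v-w_1)^b(v-w_2)^c(1-v)^d\,dv .
\]
For $w_2<w_1<0$, it equals $\Theta=-(1-e^{2\pi ia})(1-e^{2\pi id})$ times a chamber integral. The four limits in \cite[Theorems 2.1--2.4]{LV} correspond to the trees whose proper clusters are, respectively, $\{1,w_2\}$; $\{w_1,0\}$; $\{w_1,0\}\subset\{w_2,w_1,0\}$; and $\{w_1,0\},\{1,w_2\}$.

For the third tree, put $s_j=-w_j$. The scale ratios are $s_1/s_2$ and $s_2$, and their unit bidisc is collision-free. If $a,d,a+b,a+b+c\notin\Z$, then for $0<|w_1|<|w_2|<1$,
\begin{align*}
\frac F\Theta=\sum_{k,l\ge0}\bigg\{&\binom bk\binom cl\B(a+b+c+1-k-l,d+1)\,s_1^ks_2^l\\
&+(-1)^l\binom bk\binom dl\B(a+b+1-k+l,k-l-a-b-c-1)\,s_1^ks_2^{a+b+c+1+l-k}\\
&+(-1)^l\binom ck\binom dl\B(a+1+k+l,-a-b-1-k-l)\,s_1^{a+b+1+k+l}s_2^{c-k}\bigg\}.
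\end{align*}
This is \cite[Theorem 2.3]{LV} as a convergent series; compare \cite{B1}. By Theorem \ref{th3}, neither a square nor a product of logarithms appears, even if $a+b$ and $a+b+c$ are both integers.

We write out the resonant case for the second tree. Let $w_2<0$, expand $\phi(v)=(v-w_2)^c(1-v)^d=\sum_{l\ge0}\phi_lv^l$, and set $\phi_l=0$ for $l<0$. Let $\mathcal M(x)$ be the meromorphic continuation of $\int_0^1v^x\phi(v)\,dv$, and let $\mathcal M_0(x)$ be its constant term at $x$. Write $\psi=\Gamma'/\Gamma$.

\begin{prop}
Suppose $a,d\notin\Z$ and $a+b=n\in\Z$. For $s=-w_1$ with $0<|s|<\min(1,|w_2|)$,
\begin{align*}
\frac F\Theta={}&\sum_{k\ge0}\binom bks^k\Big\{\mathcal M_0(n-k)+\phi_{k-n-1}\big(\psi(k+1)-\psi(k-b)-\log s\big)\Big\}\\
&+\sum_{0\le l<-n-1}\phi_l\,\B(a+l+1,-n-1-l)\,s^{n+1+l}.
\end{align*}
\end{prop}

\begin{proof}
Off resonance, Theorem \ref{th1} gives
\[
\frac F\Theta=\sum_{k\ge0}\binom bk\mathcal M(a+b-k)s^k+\sum_{l\ge0}\phi_l\,\B(a+l+1,-a-b-1-l)s^{a+b+1+l}.
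\]
The terms with $k=n+1+l$ have opposite residues along $a+b=n$, and all other terms are regular. The constant term in Theorem \ref{th2} can therefore be computed by replacing $b$ alone with $b+\epsilon$. Now use
\begin{gather*}
\mathcal M(-1-l+\epsilon)=\frac{\phi_l}\epsilon+\mathcal M_0(-1-l)+O(\epsilon),\qquad
\binom{b+\epsilon}k=\frac{(-1)^k\Gamma(k-b-\epsilon)}{k!\,\Gamma(-b-\epsilon)},\\
\Gamma(-k-\epsilon)=\frac{(-1)^k}{k!}\Big(-\frac1\epsilon+\psi(k+1)+O(\epsilon)\Big).\qedhere
\end{gather*}
\end{proof}

The SLE$_\kappa$ Green's function in \cite{LV} has $a=b=8/\kappa-1$ and $c=d=-4/\kappa$. The proposition applies when $16/\kappa$ is an odd integer, one of the cases for which \cite{LV} outlines a separate argument at leading order.

\subsection{Example 2: the highest power of the logarithm}
Take the marked points $-t,0,1$, and let
\[
w(u)=\big(u(u+t)(1-u)\big)^{-1/2},\qquad
I(t)=\int_{0<u_1<\dots<u_\ell<1}\prod_rw(u_r)\prod_{r<s}(u_s-u_r)^2\,du .
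\]
Up to a nonzero constant, $I(t)$ is also the integral over the twisted cycle formed by $\ell$ concentric loops around $[0,1]$.

\begin{prop}\label{hankelprop}
The coefficient of $(\log t)^\ell$ in the expansion of $I(t)$ at $t=0$ is not identically zero.
\end{prop}

\begin{proof}
By Heine's formula, $I=\det(G_{i+j})_{i,j=0}^{\ell-1}$ with $G_p=\int_0^1u^pw\,du$. By Section \ref{hypersec}, $G_p+\tilde G_p\log t$ is holomorphic at $t=0$, where
\[
\tilde G_p=\frac1{2\pi i}\oint_{|u|=1/2}u^pw\,du=\frac1\pi\int_{-t}^0u^p|w|\,du .
\]
The coefficient of $(\log t)^\ell$ is thus $(-1)^\ell\det(\tilde G_{i+j})$. For small $t>0$, this determinant is the Gram determinant of a positive weight, so it is nonzero.
\end{proof}

Both bounds on the logarithms in Theorem \ref{th3} are attained here, since $\nu_S=\ell+1$ at integer exponents. Mixed monomials occur as well. For any tree and any cluster $S\ne Z$, choose $i,j$ in different children of $S$ and $k\in S^+\setminus S$, with $z_j$ between $z_i$ and $z_k$. The integral of $|(u-z_i)(u-z_j)(u-z_k)|^{-1/2}$ between $z_j$ and $z_k$ is a rescaled copy of $G_0$ and contains $\log t_S$. A product of $\ell$ such integrals is a sum of chamber integrals with $a_{rs}=0$. In this way every monomial $\prod_S(\log t_S)^{m_S}$ of degree $\ell$ appears in \eqref{main2}.

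\begin{thebibliography}{99}
\bibitem{Ao} K. Aomoto, Gauss-Manin connection of integral of difference products, \emph{J. Math. Soc. Japan} 39 (1987).
\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of hypergeometric functions}, Springer, 2011.
\bibitem{BS} M. Beneke and V. A. Smirnov, Asymptotic expansion of Feynman integrals near threshold, \emph{Nuclear Phys. B} 522 (1998).
\bibitem{B1} S. I. Bezrodnykh, The Lauricella hypergeometric function $F_D^{(N)}$, the Riemann-Hilbert problem, and some applications, \emph{Russian Math. Surveys} 73 (2018).
\bibitem{B2} S. I. Bezrodnykh, Formulas for computing the Lauricella function in the case of crowding of variables, \emph{Comput. Math. Math. Phys.} 62 (2022).
\bibitem{B3} S. I. Bezrodnykh, Analytic continuation of Lauricella's function for large in modulo variables in logarithmic case, \emph{Integral Transforms Spec. Funct.} (2025).
\bibitem{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
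\bibitem{DF1} Vl. S. Dotsenko and V. A. Fateev, Conformal algebra and multipoint correlation functions in 2D statistical models, \emph{Nuclear Phys. B} 240 (1984).
\bibitem{DF2} Vl. S. Dotsenko and V. A. Fateev, Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\le1$, \emph{Nuclear Phys. B} 251 (1985).
\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962).
\bibitem{FLPW} Y. Feng, M. Liu, E. Peltola, and H. Wu, Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions, arXiv:2406.06522.
\bibitem{FK} S. M. Flores and P. Kleban, A solution space for a system of null-state partial differential equations 4, arXiv:1405.2747.
\bibitem{FW} P. J. Forrester and S. O. Warnaar, The importance of the Selberg integral, \emph{Bull. Amer. Math. Soc.} 45 (2008).
\bibitem{FM} W. Fulton and R. MacPherson, A compactification of configuration spaces, \emph{Ann. of Math.} 139 (1994).
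\bibitem{Ka} N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, \emph{Publ. Math. IH\'ES} 39 (1970).
\bibitem{KK} S. Koshida and K. Kyt\"ol\"a, The quantum group dual of the first-row subcategory for the generic Virasoro VOA, arXiv:2105.13839.
\bibitem{KP} K. Kyt\"ol\"a and E. Peltola, Conformally covariant boundary correlation functions with a quantum group, \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{La} M. Lassalle, Polyn\^omes de Jacobi g\'en\'eralis\'es, \emph{C. R. Acad. Sci. Paris S\'er. I} 312 (1991).
\bibitem{LV} J. Lenells and F. Viklund, Asymptotic analysis of Dotsenko-Fateev integrals, arXiv:1812.07528.
\bibitem{Po} A. P\~oldaru, Expansion by regions derivation from the Mellin transform, arXiv:2607.26291.
\bibitem{SV} R. Santachiara and J. Viti, Local logarithmic correlators as limits of Coulomb gas integrals, arXiv:1311.2055.
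\bibitem{SSS} T. Yu. Semenova, A. V. Smirnov, and V. A. Smirnov, On the status of expansion by regions, arXiv:1809.04325.
\bibitem{Su} E. Sussman, The singularities of Selberg- and Dotsenko-Fateev-like integrals, arXiv:2301.03750.
\bibitem{V} A. Varchenko, Asymptotic solutions to the Knizhnik-Zamolodchikov equation and crystal base, \emph{Comm. Math. Phys.} 171 (1995).
\end{thebibliography}

\end{document}
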